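\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{Sharp Existence Thresholds for Ground States in Second Order Two-population Mean-field Games Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ground states of the two-population ergodic Mean-field Games system with mass critical couplings, for every Hamiltonian exponent $\gamma>1$ and every dimension $N$. Off one critical surface in the space of coefficients, we give a necessary and sufficient condition for existence, independent of the trapping potentials. This closes the gap in a theorem of Kong, Wei and Zeng and removes their assumption $\gamma'>N$. If exactly one population has critical self-interaction and the populations repel each other, ground states exist if and only if $\gamma'>N$. We also treat the critical surface in a range of exponents containing $\gamma'>N$, and show that its behavior changes when $2\le\gamma'<\sqrt N$.
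\end{abstract}

\section{Introduction}
Mean-field Games, introduced in \cite{HMC,LL}, model equilibria among very many small agents. In the two-population ergodic model \cite{Fel}, an agent of population $i$ controls the diffusion $dX_t=-a_t\,dt+\sqrt2\,dB_t$ and pays the long-time average of $C_L|a_t|^{\gamma'}+V_i+f_i(m_1,m_2)$. Equilibria are described by
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i+H(\nabla u_i)+\lambda_i=V_i+f_i(m_1,m_2)&\text{in }\R^N,\\
\Delta m_i+\nabla\cdot(m_i\nabla H(\nabla u_i))=0&\text{in }\R^N,\\
\int m_i=1,&i=1,2.
\end{cases}
\end{equation}
Here $H(\xi)=C_H|\xi|^\gamma$, with $\gamma>1$, is the Legendre transform of $C_L|\cdot|^{\gamma'}$. Throughout we write
\[
p=\gamma'=\frac{\gamma}{\gamma-1},\qquad q=1+\frac pN,\qquad \kappa=C_Lp^p .
\]
We consider the mass critical couplings
\[
f_i=-\alpha_im_i^{q-1}-\beta\,m_i^{q/2-1}m_j^{q/2},\qquad \{i,j\}=\{1,2\},\quad \alpha_i>0,\quad \beta\in\R .
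\]
If $p<N$, then $m_i^{q/2-1}m_j^{q/2}$ is singular. We set it equal to $0$ where $m_j=0$ and to $+\infty$ where $m_i=0<m_j$, and we agree that $0\cdot\infty=0$. Our only assumption on the potentials is
\begin{itemize}
\item[(H)] $V_i$ is locally Lipschitz, $\min V_i=0$, and $V_i(x)\to+\infty$ as $|x|\to\infty$.
\end{itemize}

System \eqref{sys} is variational. Let $\ell(m,w)=C_L|w|^pm^{1-p}$, with $\ell(0,0)=0$ and $\ell(0,w)=+\infty$ for $w\ne0$. A pair $(m,w)\in L^1\times L^1$ is \emph{admissible} if $m\ge0$, $\Delta m=\nabla\cdot w$, and its action $K(m,w)=\int\ell(m,w)$ is finite. Put
\[
T(m)=\min_wK(m,w),\quad P(m)=\frac1q\int m^q,\quad I(m_1,m_2)=\frac2q\int(m_1m_2)^{q/2},
\]
\[
\F_\beta=\sum_{i=1}^2\big(T(m_i)-\alpha_iP(m_i)\big)-\beta I(m_1,m_2),\qquad \E_\beta=\F_\beta+\sum_{i=1}^2\int V_im_i .
\]
A \emph{density} is a function $m$ with $T(m)<\infty$. A \emph{ground state} is a minimizer of
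\begin{equation}\label{min}
e=\inf\{\E_\beta(m_1,m_2):\ \|m_1\|_1=\|m_2\|_1=1\}.
\end{equation}
Finally, $a^*$ is the best constant in the Gagliardo--Nirenberg type inequality of Cirant, Kong, Wei and Zeng \cite{CKWZ},
\begin{equation}\label{GN}
a^*P(m)\le T(m)\|m\|_1^{q-1}.
\end{equation}

For one population, ground states were constructed in \cite{CC} below the mass critical exponent and in \cite{CKWZ} at it. Problem \eqref{min} was studied by Kong, Wei and Zeng \cite{KWZ}, for $p>N$ and for $C^1$ potentials with lower and upper growth bounds. Set
\[
\beta_*=\sqrt{(a^*-\alpha_1)(a^*-\alpha_2)},\qquad \beta^*=a^*-\frac{\alpha_1+\alpha_2}2 .
\]
Their Theorem 1.1 gives existence if $\alpha_1,\alpha_2<a^*$ and $\beta<\beta_*$, and nonexistence if $\max\alpha_i>a^*$ or $\beta>\beta^*$. They pose the interval $\beta_*<\beta<\beta^*$ and the range $p\le N$ as open problems. Their borderline results do not cover $\alpha_1=a^*>\alpha_2$ with $\beta<0$.

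When $N=\gamma=2$, the substitution $m_i=v_i^2$ turns \eqref{min} into the Gross--Pitaevskii problem of Guo, Zeng and Zhou \cite{GZZ}. In that case Peng, Zeng, Zhang and Zhou \cite{PZZZ} recently found a sharp threshold, placed it strictly between $\beta_*$ and $\beta^*$ for $\alpha_1\neq\alpha_2$, and proved nonexistence at the threshold when the potentials have a common zero. For $\gamma\neq2$ and $N\ge2$ the optimal flux need not be $\nabla m$, so no such substitution is available in general \cite{Cir}. Cut-offs and rearrangements then fail to preserve the constraint $\Delta m=\nabla\cdot w$.

\subsection{Main Results}
For $0<\alpha_1,\alpha_2\le a^*$ define, in the spirit of the auxiliary problem of \cite{GZZ,PZZZ},
\begin{equation}\label{bc}
\beta_c(\alpha_1,\alpha_2)=\inf_{\|m_1\|_1=\|m_2\|_1=1,\ I>0}\frac{\sum_i\big(T(m_i)-\alpha_iP(m_i)\big)}{I(m_1,m_2)},
\end{equation}
and let $\Sigma=\{(\alpha_1,\alpha_2,\beta):\alpha_1,\alpha_2<a^*,\ \beta=\beta_c\}$. In all statements (H) holds, and $\gamma>1$ and $N\ge1$ are arbitrary unless restricted explicitly.

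\begin{theorem}\label{T1}
Let $(\alpha_1,\alpha_2,\beta)\notin\Sigma$. A ground state exists if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\alpha_1,\alpha_2<a^*$ and $\beta<\beta_c(\alpha_1,\alpha_2)$;
\item[(b)] $\min\alpha_i<\max\alpha_i=a^*$, $\beta<0$ and $p>N$.
\end{itemize}
\end{theorem}

In case (b) the critical population has no ground state on its own. It is the repulsion that prevents its collapse. The next theorem locates the threshold.

\begin{theorem}\label{T2}
The function $\beta_c$ is concave and vanishes when $\max\alpha_i=a^*$. Moreover:
\begin{itemize}
\item[(i)] For $\alpha_1,\alpha_2<a^*$ we have $\beta_*\le\beta_c\le\beta^*$. Both inequalities are strict if $\alpha_1\ne\alpha_2$.
\item[(ii)] If $p\ne N$ and $\alpha_2<a^*$ is fixed, then $\beta_c\asymp(a^*-\alpha_1)^\nu$ as $\alpha_1\nearrow a^*$, where $\nu=\frac{|p-N|}{2\max\{p,N\}}$.
\item[(iii)] If $p\ge2$ or $N=1$, then $a^*$ and $\beta_c$ can be computed over radial nonincreasing densities $m=v^p$, for which $T(m)=\kappa\int|\nabla v|^p$.
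\end{itemize}
\end{theorem}

Since $0<\nu<\frac12$, neither $\beta_*$ nor $\beta^*$ has the right order in (ii). We next relate ground states to \eqref{sys}. A solution is \emph{classical} if $u_i\in C^2$ and $0<m_i\in W^{1,s}_{\rm loc}$ for all $s<\infty$.

\begin{theorem}\label{T3}
Let $(m_1,m_2)$ be a ground state.
\begin{itemize}
\item[(i)] It is an equilibrium: $m_i$ minimizes $T(\rho)+\int(V_i+f_i(m_1,m_2))\rho$ among unit mass densities with $\int V_i\rho<\infty$. Let $\lambda_i$ denote this minimum.
\item[(ii)] It gives a classical solution of \eqref{sys} if $p\ge N$ or $\beta=0$. For $\beta>0$ this also holds if $\gamma=2$, or if $\gamma<2$ and $m_1,m_2$ are radial nonincreasing.
\item[(iii)] For $\beta>0$ it always gives a weak solution, of the type used in \cite{CGPT}. That is, $f_i\in L^1_{\rm loc}$ and there are $u_i\in W^{1,\gamma}_{\rm loc}$ such that, in distributions, the Fokker--Planck equations hold and the Hamilton--Jacobi equations hold with ``$\le$'', while $\lambda_i=\int\big((\gamma-1)H(\nabla u_i)+V_i+f_i\big)m_i$.
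\item[(iv)] Let $\gamma=2$, $N\ge3$, $\alpha_i<a^*$, $\beta<0$, $V_1=|x-y|^2$ and $V_2=|x|^2$. If $|y|$ is large, then $m_1$ vanishes on a ball. So ground states need not be classical when $p<N$.
\end{itemize}
\end{theorem}

On $\Sigma$ the answer depends on the potentials. Consider the condition
\begin{equation}\label{C}
\alpha_1=\alpha_2,\quad\text{or}\quad N=1,\quad\text{or}\quad p\ge\max\{2,\sqrt N\},
\end{equation}
which holds in particular whenever $p\ge N$.

\begin{theorem}\label{T4}
Let $(\alpha_1,\alpha_2,\beta)\in\Sigma$.
\begin{itemize}
\item[(i)] If \eqref{C} holds and $V_1,V_2$ have a common zero, there is no ground state.
\item[(ii)] If \eqref{C} holds and they have no common zero, there is $\mu_c\in[0,\infty)$ such that the problem with potentials $\mu V_1,\mu V_2$ has a ground state for $\mu>\mu_c$ and none for $0<\mu<\mu_c$.
\item[(iii)] If $2\le p<\sqrt N$, the conclusion of (i) can fail. Let $V_1,V_2$ be radial nondecreasing with $V_1=0$ on $B_1$. For every sufficiently small $\alpha_2$, a ground state exists whenever $\alpha_1$ is close enough to $a^*$.
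\end{itemize}
\end{theorem}

A threshold similar to (ii) was found by Yu and Tang \cite{YT} for a Gross--Pitaevskii system in displaced harmonic traps. The existence proofs in the borderline cases follow the strategy of Brezis and Nirenberg \cite{BN}: we show that $e$ lies below the energy of every concentrating sequence.

Section \ref{S2} collects the tools, including substitutes for cut-off and rearrangement. Section \ref{S3} proves Theorems \ref{T2} and \ref{T3} and most cases of Theorem \ref{T1}. The remaining cases are settled in Section \ref{S4}. Theorem \ref{T4} is proved in Section \ref{S5}.

\section{Preliminary Results}\label{S2}
\subsection{Hamilton--Jacobi Equations}
Set $s_0=N/p$ if $p\le N$, and $s_0=N$ if $p>N$.

\begin{lemma}\label{HJ}
Let $s_0<s<\infty$ and $u\in W^{2,s}(B_2)$. If $\|-\Delta u+H(\nabla u)\|_{L^s(B_2)}\le A$, then $\|\nabla u\|_{W^{1,s}(B_1)}\le C(A)$.
\end{lemma}
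\begin{proof}
For $p\le N$ this is \cite[Theorem 1.1]{CKWZ}. For $p>N$ it is classical, and it suffices to bound $\nabla u$ on $B_{3/2}$. If the bound fails along $u_n$, let $x_n$ maximize $(\frac74-|x|)|\nabla u_n|^{\gamma-1}$ and put $r_n=|\nabla u_n(x_n)|^{1-\gamma}\to0$. The functions $r_n^{p-2}u_n(x_n+r_nx)$ have bounded gradients on expanding balls, and their right-hand sides tend to $0$ in $L^s$. By $W^{2,s}$ estimates, a subsequence converges in $C^1_{\rm loc}$, up to constants, to an entire solution of $\Delta U=H(\nabla U)$ with $|\nabla U(0)|=1$. Testing with the $p$-th power of a cut-off gives $\int_{B_R}H(\nabla U)\le CR^{N-p}\to0$, a contradiction.
\end{proof}

\subsection{Fokker--Planck Equations}
We use the following fact \cite[Chapter 1]{BKRS}. Suppose $m\ge0$ solves $\Delta m+\nabla\cdot(mb)=0$ in a domain, with $m,mb\in L^1_{\rm loc}$, $b\in L^r_{\rm loc}$ and $r>N$. Then $m\in W^{1,r}_{\rm loc}$ and $m$ satisfies Harnack's inequality.

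The function $\ell$ is convex and $1$-homogeneous. Hence $T$ is convex and subadditive, and mollification does not increase it. The \emph{dilation} $m\mapsto t^Nm(t\,\cdot)$ multiplies $T$, $P$ and $I$ by $t^p$. Choosing $w=\nabla m$ gives
\begin{equation}\label{Tv}
T(v^p)\le\kappa\int|\nabla v|^p .
\end{equation}
The next lemma is essentially contained in \cite{CC,CKWZ}.

\begin{lemma}\label{basic}
(i) Let $1<r\le\infty$ and $\vartheta=\frac Np(1-\frac1r)\le1$, with $r<\infty$ if $p=N$. Put $\frac1s=\frac1p+\frac1{\gamma r}$. Then
\[
\|m\|_r\le CT(m)^\vartheta\|m\|_1^{1-\vartheta},\qquad \|\nabla m\|_s\le CT(m)^{1/p}\|m\|_r^{1/\gamma}.
\]
The second inequality holds for every $r\in(1,\infty]$.

(ii) Let $(m_n,w_n)$ have bounded masses and actions and solve $\Delta m_n=\nabla\cdot w_n$ in $B_n$. A subsequence converges vaguely to an admissible pair, and the action on each open set is lower semicontinuous. If the pairs are admissible, then $m_n$ converges in $L^q_{\rm loc}$, and locally uniformly if $p>N$. If also $\int V_im_n$ is bounded, it converges in $L^1\cap L^q$.
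\end{lemma}
\begin{proof}
For (i) we may mollify. Since $\nabla m=\nabla\Delta^{-1}\nabla\cdot w$, the second inequality follows from the Calder\'on--Zygmund and H\"older inequalities. Insert it in $\|m\|_r\le C\|\nabla m\|_s^a\|m\|_1^{1-a}$, where $0<a\le 1$, and absorb. Scaling determines $\vartheta$.

In (ii), lower semicontinuity holds for measures because $\ell$ is a supremum of linear functions. The limit measure has a density by (i), applied to its mollifications. The rest follows from (i) with some $r>q$, compact embeddings and tightness.
\end{proof}

Thus a minimizing sequence for \eqref{min} along which $T$ is bounded yields a ground state. The next lemma replaces the usual cut-off. It folds the density across randomly placed hyperplanes.

\begin{lemma}\label{fold}
Let $(m,w)$ be admissible, $L\ge1$ and $\mathcal C_L=[-L,L]^N$. There is an admissible pair $(m^L,w^L)$ of the same mass, supported in $\mathcal C_{3L}$, such that $m^L\ge m$ on $\mathcal C_L$ and
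\[
K(m^L,w^L)\le K(m,w)+C\int_{\R^N\setminus\mathcal C_L}\big(\ell(m,w)+m\big).
\]
\end{lemma}
\begin{proof}
For $t\in[L,3L]$ let $\pi_t:\R\to[t-4L,t]$ be the identity on this interval and even about both endpoints. Put $\Pi_t(x)=(\pi_t(x_1),x')$. Let $\chi$ be the probability density on $[L,3L]$ proportional to $(t-L)^p(3L-t)^p$, and let $\zeta(x_1)=\int_{x_1}^{x_1+4L}\chi$. Then $\zeta=1$ on $[-L,L]$, $\zeta=0$ outside $[-3L,3L]$, and $|\zeta'|^p\le C\zeta^{p-1}$. With $\#$ denoting push-forward, define
\[
\tilde m=\int\chi(t)\,\Pi_{t\#}m\,dt,\quad \tilde w=\int\chi(t)\,\Pi_{t\#}(D\Pi_t\,w)\,dt,\quad M=\sum_{n\in\mathbb Z}m(\cdot+8Lne_1).
\]
Since $\pi_t$ has period $8L$, we have $\tilde m\ge\zeta M$.

For $\varphi\in C_c^\infty$ put $\bar\varphi=\int\chi(t)\,\varphi\circ\Pi_t\,dt$. This function and its first two derivatives are bounded, so it is a valid test function for $(m,w)$. From $\pi_t''=2\sum_n(\delta_{t-4L+8Ln}-\delta_{t+8Ln})$ we get
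\[
\Delta\bar\varphi=\int\chi(t)(\Delta\varphi)\circ\Pi_t\,dt+2\sum_n(\zeta'\partial_1\varphi)(\cdot-8Lne_1).
\]
Hence $\Delta\tilde m=\nabla\cdot(\tilde w+z)$, where $z=2\zeta'Me_1$ vanishes for $|x_1|\le L$. Moreover
\[
\int\ell(\tilde m,z)\le C\int_{|x_1|>L}m,\qquad \ell(\tilde m,\tilde w)\le\int\chi(t)\,\Pi_{t\#}\ell(m,w)\,dt,
\]
the latter by Jensen's inequality. Each $\Pi_t$ fixes $\{|x_1|\le L\}$ pointwise. Therefore the increase in action, and also the new mass and action outside $\mathcal C_L$, are at most $C\int_{\R^N\setminus\mathcal C_L}(\ell(m,w)+m)$. Repeat the construction in the other coordinate directions.
\end{proof}

After a mollification, it follows that every density is a limit in $L^1\cap L^q$ of densities of the same mass that belong to $C_c^\infty$ pairs, whose actions tend to $T(m)$. In particular, the moment condition in the definition of $a^*$ in \cite{CKWZ,KWZ} has no effect.

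By \cite[Theorem 1.2]{CKWZ}, or by solving an ODE if $N=1$, equality in \eqref{GN} holds for a unit mass density $Q\in W^{1,p}$ with $0<Q\le Ce^{-c|x|}$. Its flux is $-Q\nabla H(\nabla u)$, where $u\in C^2$ and $-\Delta u+H(\nabla u)$ is bounded. So $\nabla u$ is bounded by Lemma \ref{HJ}. Let $Q_{\delta,L}$ be the dilation of $Q^L$ with $t=3\sqrt NL/\delta$. It has unit mass, is supported in $\overline{B_\delta}$, and satisfies
\begin{equation}\label{Q}
T(Q_{\delta,L})\le C(L/\delta)^p,\qquad T(Q_{\delta,L})-a^*P(Q_{\delta,L})\le C(L/\delta)^pe^{-cL}.
\end{equation}

We write $m^*$ for the symmetric decreasing rearrangement of $m$.

\begin{lemma}\label{PS}
If $p\ge2$ or $N=1$, then $T(m)\ge T(m^*)=\kappa\int|\nabla(m^*)^{1/p}|^p$. If $p=2$, then $T(m)=\kappa\int|\nabla\sqrt m|^2$.
\end{lemma}
\begin{proof}
If $N=1$, then $w=m'$ and this is the P\'olya--Szeg\H o inequality. Let $p\ge2$. By \eqref{Tv} and approximation, it suffices to show $K(m,w)\ge\kappa\int|\nabla(m^*)^{1/p}|^p$ for $C_c^\infty$ pairs. Choose a bounded Borel function $h$ with $|\nabla m^*|=h(m^*)$ a.e., and set
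\[
g(t)=h(t)^{p-2}t^{1-p}\mathbf 1_{\{t>\epsilon,\ h(t)>0\}},\quad A=\int g(m)|\nabla m|^2,\quad B=\int(gh^2)(m).
\]
The $L^2$ P\'olya--Szeg\H o inequality for the function $\int_0^m\sqrt g$ gives $A\ge B$. Test the constraint with $\int_0^mg$. Since $tg^\gamma=g^{\gamma/2}(gh^2)^{1-\gamma/2}$ and $\gamma\le2$, H\"older's inequality gives
\[
A=\int g(m)\,w\cdot\nabla m\le\Big(\frac K{C_L}\Big)^{1/p}\big(A^{\gamma/2}B^{1-\gamma/2}\big)^{1/\gamma}\le\Big(\frac K{C_L}\Big)^{1/p}A^{1/\gamma}.
\]
Thus $K\ge C_LA\ge C_LB$, and $C_LB\to\kappa\int|\nabla(m^*)^{1/p}|^p$ as $\epsilon\to0$. For the last assertion, use the same test with $g(t)=t^{-1}\mathbf 1_{\{t>\epsilon\}}$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}\label{var}\rm
Let $(m,w)$ be admissible with $m\in W^{1,p}_{\rm loc}$. Let $X(m)$ consist of the mean zero linear combinations of functions $\eta\,\phi(m)$, with $\eta\in C_c^\infty(\R^N)$ and $\phi\in C_c^1(0,\infty)$. For $\psi\in X(m)$ and small $|t|$, the pair $(m+t\psi,w+t\nabla\psi)$ is admissible, and $K,P,I$ are differentiable at $t=0$. A locally integrable function orthogonal to $X(m)$ is constant a.e.\ on $\{m>0\}$.
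\end{remark}

\subsection{Duality}
Put $J_F(m,w)=K(m,w)+\int Fm$, and let $\lambda(F)$ be its infimum over admissible pairs of unit mass. The function
\[
D(\xi,b)=C_L|b|^p+H(\xi)+\xi\cdot b
\]
is nonnegative and vanishes only if $b=-\nabla H(\xi)$.

\begin{lemma}\label{dual}
Let $F$ be locally H\"older with $F\to+\infty$ at infinity, and let $R,\epsilon>0$. There are $u\in C^2(\R^N)$ and $\lambda'\in[\lambda(F)-\epsilon,\lambda(F)]$ such that $-\Delta u+H(\nabla u)+\lambda'=F$ in $B_R$ and
\[
\int m\,D(\nabla u,w/m)\le J_F(m,w)-\lambda'
\]
for all admissible pairs of unit mass.
\end{lemma}
\begin{proof}
Take a cube $\mathcal C$ containing $B_n\cup\{F\le n\}$, and extend $\min\{F,n\}$ periodically from $\mathcal C$ to a function $F_n$. Then $F_n\le F$, with equality on $B_R$ for large $n$. The periodic problem $-\Delta u_n+H(\nabla u_n)+\lambda_n=F_n$ has a classical solution, and the drift $-\nabla H(\nabla u_n)$ has a periodic invariant probability density $\rho_n$; see \cite{LL}. Testing the constraint with $u_n$ gives
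\[
0\le\int m\,D(\nabla u_n,w/m)=J_{F_n}(m,w)-\lambda_n\le J_F(m,w)-\lambda_n .
\]
So $\lambda_n\le\lambda(F)$. The same identity on the torus gives
\[
\lambda_n=\int_{\mathcal C}\ell(\rho_n,-\rho_n\nabla H(\nabla u_n))+F_n\rho_n .
\]
Hence $\rho_n\mathbf 1_{\mathcal C}$ is tight with bounded action, and Lemma \ref{basic}(ii) yields $\liminf\lambda_n\ge\lambda(F)$.
\end{proof}

\begin{proposition}\label{reg}
Let $V$ satisfy (H), $s_0<s<\infty$, $f\in L^1_{\rm loc}$ and $f_+\in L^s(\R^N)$. Suppose $(m,w)$ minimizes $J_{V+f}$ among unit mass pairs of finite potential energy, with finite value $\lambda$. Then there is $u\in W^{1,\gamma}_{\rm loc}$ with
\[
-\Delta u+H(\nabla u)+\lambda\le V+f,\qquad w=-m\nabla H(\nabla u).
\]
If $f\in L^s_{\rm loc}$, then $u\in W^{2,s}_{\rm loc}$, equality holds, and $0<m\in W^{1,ps}_{\rm loc}$.
\end{proposition}
\begin{proof}
The functions $g_n=f_+-\min\{f_-,n\}\mathbf 1_{B_n}$ decrease to $f$, so
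\[
\lambda\le\lambda(V+g_n)\le J_{V+g_n}(m,w)\to\lambda .
\]
For unit mass $\rho$ we have $|\int g\rho|\le C\|g\|_sT(\rho)^{N/(ps)}$, and $N<ps$. Thus $\lambda(V+g)$ and $J_{V+g}(m,w)$ are continuous in $g\in L^s$, and we may replace $g_n$ by close $C_c^\infty$ approximations. Lemma \ref{dual} gives $\lambda_n\to\lambda$ and $u_n$ with
\[
-\Delta u_n+H(\nabla u_n)+\lambda_n=V+g_n\ \text{ in }B_n,\qquad \int m\,D(\nabla u_n,w/m)\to0 .
\]
Testing with the $p$-th power of a cut-off bounds $\nabla u_n$ in $L^\gamma_{\rm loc}$. By convexity, a weak limit $u$ is a subsolution and $\int mD(\nabla u,w/m)=0$.

If $f\in L^s_{\rm loc}$, Lemma \ref{HJ} bounds $\nabla u_n$ in $W^{1,s}_{\rm loc}$, which embeds compactly in $L^{\gamma s}_{\rm loc}$ because $ps>N$. So the equation passes to the limit. The drift lies in $L^{ps}_{\rm loc}$, which gives the assertion on $m$.
\end{proof}

\section{Existence of Ground States}\label{S3}
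Let $\mathcal S$ be the set of pairs of densities with $\|m_i\|_1\le1$. If $\alpha_i\le a^*$, then
\begin{equation}\label{pos}
\F_{\beta}\ge0\ \text{ on }\mathcal S\quad\text{for }0\le\beta\le\beta_c .
\end{equation}
Indeed, supply the missing masses by adding widely spread densities. This increases $T$ arbitrarily little and does not decrease $P$ or $I$. The next lemma is a form of concentration-compactness \cite{Lio}.

\begin{lemma}\label{cc}
Let $\alpha_i\le a^*$ and $0\le\beta\le\beta_c$. Suppose $m^n\in\mathcal S$, $T(m_1^n)+T(m_2^n)=1$ and $\F_\beta(m^n)\to0$. After translations, a subsequence converges in $L^q_{\rm loc}$ to some $m\in\mathcal S$ with $\F_\beta(m)=0$ and $\max_i\|m_i\|_1=1$.
\end{lemma}
\begin{proof}
Let $\sigma_n=m_1^n+m_2^n$. Order the unit lattice cubes by decreasing $\sigma_n$-mass, and call their centers $y_{n,k}$. Let $\sigma_{n,h}$ be obtained by averaging $\sigma_n$ over subcubes of side $h$. Lemma \ref{basic}, Poincar\'e's inequality and interpolation give $\|\sigma_n-\sigma_{n,h}\|_q\le Ch^c$. Outside the first $k$ cubes, $\sigma_{n,h}\le2h^{-N}/k$. So the integral of $\sigma_n^q$ outside these cubes tends to $0$ as $k\to\infty$, uniformly in $n$.

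Along a subsequence, each difference $y_{n,k}-y_{n,l}$ is bounded or diverges. Choose one index from each class of indices with bounded differences, and let $m^{(j)}\in\mathcal S$ be the limits of the corresponding translates. Write $\mathcal N=\sum_i\alpha_iP(m_i)+\beta I$. The first paragraph, and lower semicontinuity on disjoint balls, give
\[
\sum_j\mathcal N(m^{(j)})\ge\lim\mathcal N(m^n)=1\ge\sum_{j,i}T(m_i^{(j)}).
\]
By \eqref{pos}, $\F_\beta(m^{(j)})=0$ for every $j$, and some $m=m^{(j)}$ is nonzero. If both its masses were less than $1$, then $\F_\beta(tm)<0$ with $t>1$ close to $1$ would contradict \eqref{pos}.
\end{proof}

For $\alpha_1,\alpha_2<a^*$, call a nonzero $m\in\mathcal S$ with $\F_{\beta_c}(m)=0$ an \emph{optimal pair}. Both its components are nonzero by \eqref{GN}. Lemma \ref{cc}, applied to a dilated minimizing sequence for \eqref{bc}, shows that optimal pairs exist.

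\begin{proof}[Proof of Theorem \ref{T2}]
As an infimum of affine functions, $\beta_c$ is concave.

(i) On $\mathcal S$ we have
\begin{equation}\label{chain}
\sum_i(T-\alpha_iP)(m_i)\ge\sum_i(a^*-\alpha_i)P(m_i)\ge2\beta_*\sqrt{P(m_1)P(m_2)}\ge\beta_*I .
\end{equation}
So $\beta_c\ge\beta_*$. If equality holds, an optimal pair gives equality throughout \eqref{chain}. The first equality forces unit masses, the third then gives $m_1=m_2$, and the second gives $\alpha_1=\alpha_2$.

The pair $(Q,Q)$ gives $\beta_c\le\beta^*$. If equality holds, $Q$ minimizes both $\F_{\beta^*}(\cdot,Q)$ and $T-a^*P$ at unit mass. Subtracting the two first variations gives $(a^*-\alpha_1-\beta^*)\int Q^{q-1}\psi=0$ for $\psi\in X(Q)$. Since $Q$ is not constant, Remark \ref{var} gives $\alpha_1=\alpha_2$.

(ii) Put $d=a^*-\alpha_1$. The numerator in \eqref{bc} is at least $c(dT(m_1)+T(m_2))$. Apply H\"older's inequality to $I$ with $m_1\in L^{q/2}$ and $m_2\in L^\infty$ if $p>N$. If $p<N$, use $m_1\in L^r$, $\frac1r=\frac2q+q-2$, and $m_2\in L^{N/(N-p)}$. In both cases Lemma \ref{basic} gives $I\le CT(m_1)^\nu T(m_2)^{1-\nu}$. Hence $\beta_c\ge cd^\nu$.

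Conversely, for $0<t\le1$, use \eqref{pos} with $(Q,tQ)$ if $p<N$, and with $(Q,t^{N/p}Q(t^{1/p}\cdot))$ if $p>N$. This gives $\beta_c\le C(d+t)t^{\nu-1}$ for all $\alpha_i\le a^*$. Taking $t=d$ proves (ii). For $d=0$, letting $t\to0$ gives $\beta_c=0$. If $p=N$ and $d=0$, take $m_1=Q$ and $m_2=\eta^p/\|\eta\|_p^p$, where $\eta$ is compactly supported and equals $1$ on $B_1$. Then $\beta_c\le C\int|\nabla\eta|^N$, which can be made arbitrarily small.

(iii) This follows from Lemma \ref{PS} and $I(m_1,m_2)\le I(m_1^*,m_2^*)$.
\end{proof}

\begin{lemma}\label{easy}
A ground state exists in case (a) of Theorem \ref{T1}. If $\max\alpha_i>a^*$, or if $\max\alpha_i\le a^*$ and $\beta>\beta_c$, then $e=-\infty$.
\end{lemma}
\begin{proof}
In case (a), $\F_\beta\ge(1-\beta_+/\beta_c)\sum_i(1-\alpha_i/a^*)T(m_i)$, so $T$ is bounded along minimizing sequences. If $\beta>\beta_c$, Lemma \ref{fold} gives a compactly supported unit mass pair with $\F_\beta<0$. Dilate it with $t\to\infty$. If $\alpha_1>a^*$, do the same to a compactly supported $m_1$ with $T(m_1)<\alpha_1P(m_1)$, keeping $m_2$ fixed and supported away from the origin.
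\end{proof}

Suppose $p\ge2$ or $N=1$, so that $pq>2$. Put
\[
G(v_1,v_2)=\tfrac1q\big(\alpha_1v_1^{pq}+\alpha_2v_2^{pq}+2\beta(v_1v_2)^{pq/2}\big),\qquad g_i=\tfrac1p\partial_iG .
\]
If both components of a ground state $(v_1^p,v_2^p)$ give equality in \eqref{Tv}, then $(v_1,v_2)$ minimizes $\int\sum_i(\kappa|\nabla v_i|^p+V_iv_i^p)-G$ subject to $\|v_i\|_p=1$. Hence
\begin{equation}\label{EL}
-\kappa\Delta_pv_i+V_iv_i^{p-1}=\lambda_iv_i^{p-1}+g_i(v_1,v_2).
\end{equation}
The exponent $pq$ is Sobolev subcritical, so $v_i$ is locally bounded by Moser iteration, and hence $C^1$. If $\beta\ge0$, then $v_i>0$ by the strong maximum principle \cite{Vaz}.

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Compare $m_i$ with $(1-t)m_i+t\rho$, use the convexity of $T$, divide by $t$ and let $t\searrow0$. The difference quotients of $P$ converge by dominated convergence, and so do those of $I$ if $q\ge2$. If $q<2$, those of $I$ converge by monotone convergence, since $m\mapsto m^{q/2}$ is concave.

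(iii) Here $f_i\le0$. Taking for $\rho$ the normalized $p$-th power of a cut-off in (i) shows that $f_i\in L^1_{\rm loc}$. Now apply Proposition \ref{reg}.

(ii) If $p\ge N$ or $\beta=0$, then $|f_i|\le C(m_1+m_2)^{q-1}$, which lies in $L^s$ for some $s>s_0$ by Lemma \ref{basic}. So $m_i$ is positive and locally H\"older by Proposition \ref{reg}. In the other cases the same follows from Lemma \ref{PS} and \eqref{EL}. Thus $f_i$ is locally H\"older. Also $(f_i)_+\in L^s$ for all large $s$, since either $\beta\ge0$ or $p\ge N$. Proposition \ref{reg} with large $s$ and Schauder estimates finish the proof.

(iv) By Lemma \ref{PS}, $v_i=\sqrt{m_i}$ solves \eqref{EL}, with $1<q<2$. The energy is bounded independently of $y$. Hence so are $\|v_i\|_{H^1}$, $\lambda_i$, $\int V_iv_i^2$ and, by Moser iteration, $\|v_i\|_\infty$. Thus $v_2$ is tight and bounded in $C^1_{\rm loc}$. It follows that $v_2\ge c$ on a ball $B$ of fixed radius, at bounded distance from $0$.

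As $|y|\to\infty$, $V_1\to\infty$ on the doubled ball $2B$. So $v_1$ is subharmonic there and $\|v_1\|_{L^2(2B)}\to0$, whence $\sup_Bv_1\to0$. Moreover $\Delta v_1\ge c'v_1^{q-1}$ in $B$. For $x_0\in\frac12B$ and a small fixed $A>0$, the function $A|x-x_0|^{2/(2-q)}$ satisfies the opposite inequality, and it dominates $v_1$ on $\partial B$ for large $|y|$. By comparison $v_1(x_0)=0$.
\end{proof}

\section{Ground States with $\alpha_1=a^*$ and $\beta\le0$}\label{S4}
By Lemma \ref{easy}, Theorem \ref{T2} and symmetry, it remains to prove Theorem \ref{T1} for $\alpha_2\le\alpha_1=a^*$ and $\beta\le0$. Write
\[
\E^i(m)=T(m)-\alpha_iP(m)+\int V_im,\qquad e^i=\inf_{\|m\|_1=1}\E^i(m),
\]
so that $\E_\beta=\E^1(m_1)+\E^2(m_2)+|\beta|I$. By Proposition \ref{reg}, as in the case $\beta=0$ above, minimizers of $\E^i$ are continuous, positive and in $W^{1,p}_{\rm loc}$. They exist if $\alpha_i<a^*$. If $\alpha_i=a^*$, then $e^i=0$ by \eqref{Q}. This value is not attained, since a minimizer would have $\int V_im>0$.

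\begin{lemma}\label{no}
If $\beta=0$, or $\alpha_2=a^*$, or $p\le N$, there is no ground state.
\end{lemma}
\begin{proof}
It suffices to show $e=e^2$, for then a ground state would have $\E^1(m_1)=0$. This is clear if $\beta=0$. If $\alpha_2=a^*$, use two disjointly supported translates of $Q_{\delta,L}$, placed near zeros of $V_1$ and $V_2$.

Let $p\le N$ and $\alpha_2<a^*$, and assume $V_1(0)=0$. Let $m$ minimize $\E^2$, with optimal flux $w$. The field $j=w-\nabla m\in L^p_{\rm loc}$ is divergence free. Take a standard cut-off $\chi$, equal to $0$ on $B_r$ and $1$ outside $B_{2r}$. Since $N\ge2$, Bogovskii's operator \cite[Section III.3]{Gal} gives $z$ supported in the annulus with $\nabla\cdot(\chi j+z)=0$ and $\|z\|_p\le C\|j\|_{L^p(B_{2r})}$. Points have zero $p$-capacity, so there is $0\le\eta\le1$, vanishing near $0$ and equal to $1$ outside $B_r$, with $\|\nabla\eta\|_p\le r$. The admissible pair
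\[
\big(\eta^pm,\ \nabla(\eta^pm)+\chi j+z\big)
\]
has mass tending to $1$ and energy tending to $e^2$ as $r\to0$. Normalize it, and place $m_1=Q_{\delta,L}$ where $\eta=0$. Then $I=0$, and \eqref{Q} gives $e=e^2$.
\end{proof}

From now on $p>N$, $\alpha_2<a^*$ and $\beta<0$. Densities are continuous, and we define
\[
\bar e=\inf\{V_1(x)+\E^2(m):\ x\in\R^N,\ \|m\|_1=1,\ m(x)=0\}.
\]
By Lemma \ref{basic} this infimum is attained. After a translation, it is attained at $x=0$ by a density $m$ with optimal flux $w$. We need to know how fast $m$ can vanish.

\begin{lemma}\label{vanish}
Let $M(r)=\max_{\overline{B_r}}m$. As $r\to0$,
\[
M(r)\ge r^{\gamma(p-N)+o(1)},\qquad \int_{B_r}\ell(m,w)\ge cM(r)r^{N-p}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: a value function.} As in Theorem \ref{T3}(i), $(m,w)$ minimizes $J_F$, with $F=V_2-\alpha_2m^{q-1}$, among unit mass densities vanishing at $0$. Call the minimum $\lambda$. Let $\phi_n$ be mollifiers whose supports shrink to $0$ so fast that $n\int\phi_nm\to0$. Testing with $m$ gives $\limsup\lambda(F+n\phi_n)\le\lambda$. Minimizers of these penalized problems subconverge locally uniformly to a unit mass density vanishing at $0$. So $\lambda(F+n\phi_n)\to\lambda$.

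Let $u_n$ be given by Lemma \ref{dual} for $F+n\phi_n$, with $R=n$ and $\epsilon=1/n$. By Lemma \ref{HJ}, a subsequence of $\nabla u_n$ converges locally uniformly in $\R^N\setminus\{0\}$ to $\nabla u$, where
\[
-\Delta u+H(\nabla u)+\lambda=F,\qquad w=-m\nabla H(\nabla u).
\]
Apply Lemma \ref{HJ} to $u^r(x)=r^{p-2}u(rx)$. It gives $|\nabla u|\le C|x|^{1-p}$ near $0$. It also shows that, along subsequences $r\to0$, $\nabla u^r$ converges locally uniformly to some $\nabla U$ with $\Delta U=H(\nabla U)$ in $\R^N\setminus\{0\}$.

\emph{Step 2: $U$ is radial if $N\ge2$.} Normalize $u_n$ at a fixed point other than $0$. Near $0$ we have $-\Delta u_n+H(\nabla u_n)\ge-C_0$, so comparison with $C_0|x|^2$ on a small ball bounds $u_n$ from below there. Since $p>2$, we obtain $0\le U\le C|x|^{2-p}$. The flux of $\nabla U$ through $\partial B_R$ is $O(R^{N-p})$, so
\[
\int_{\partial B_r}\partial_rU=-\int_{|x|>r}H(\nabla U).
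\]
If $U\not\equiv0$, its spherical means therefore tend to $+\infty$ at $0$. Now $U$ solves a linear equation with drift $O(1/|x|)$, so Harnack's inequality gives $U\to+\infty$ at $0$. In any open half-space containing $0$, the maximum principle then shows that $U$ dominates its reflection in the boundary hyperplane. Hence $U(x)\ge U(y)$ whenever $|x|<|y|$, and $U$ is radial.

\emph{Step 3: the drift.} Put $Y=-r^{N-1}U'(r)\ge0$. If $N=1$, do this on each half-line, where $U$ is convex with derivative vanishing at infinity. Either $Y\equiv0$, or $Y>0$ and
\[
(Y^{1-\gamma})'=(\gamma-1)C_Hr^{-(N-1)(\gamma-1)}.
\]
Integration from $0$ gives $|\nabla H(\nabla U)|\le\gamma(p-N)/r$. This holds for every limit $U$, so
\[
|w|\le\big(\gamma(p-N)+o(1)\big)\,m/|x|\quad\text{as }x\to0 .
\]

\emph{Step 4: conclusion.} Let $\bar m(r)$ be the mean of $m$ on $\partial B_r$. By Harnack's inequality, $\bar m>0$, and $\max_{\partial B_r}m\le C\bar m(r)$ for small $r$. Radial test functions show that $\bar m'$ is the mean of $w\cdot x/|x|$. Step 3 now gives $\bar m(r)\ge r^{\gamma(p-N)+o(1)}$. Since $\bar m(0)=0$, the Jensen and H\"older inequalities give
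\[
\int_{B_r}\ell(m,w)\ge c\int_0^r|(\bar m^{1/p})'|^ps^{N-1}ds\ge cr^{N-p}\max_{s\le r}\bar m(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{easy} and \ref{no}, only existence in case (b) remains. We first show $e<\bar e$. Fix a compactly supported density $\zeta=\eta^p$, with $\eta$ smooth and equal to $1$ on $B_1$. For small $r$ put $M=M(r)$ and
\[
m_1=Q_{\delta,L},\quad \delta=r^{3/2},\quad L=(\log r)^2,\qquad m_2=\frac{m+M\zeta}{1+M\|\zeta\|_1}.
\]
On $B_r$, adding $M\zeta$ at least doubles the density and leaves the flux unchanged. Elsewhere we use subadditivity. Lemma \ref{vanish} gives
\[
\E^2(m_2)\le\E^2(m)-cMr^{N-p}+CM .
\]
By \eqref{Q} and (H), $\E^1(m_1)\le V_1(0)+Cr^{3/2}$. Since $q>2$, the Cauchy--Schwarz inequality gives
\[
I(m_1,m_2)\le CM^{q/2}\delta^{N/2}(L/\delta)^{p/2}=o(Mr^{N-p}).
\]
Finally $Mr^{N-p}\ge r^{\frac{p-N}{p-1}+o(1)}\gg r^{3/2}$. Hence $e<\bar e$.

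Let $(m_1^n,m_2^n)$ be a minimizing sequence. Then $T(m_2^n)$ is bounded, so along a subsequence $m_2^n\to m_2^\infty$ locally uniformly and in $L^1\cap L^q$. Suppose $T(m_1^n)=\epsilon_n^{-p}\to\infty$. Lemma \ref{cc}, applied with $\beta=0$ to dilations of $(m_1^n,0)$, gives points $x_n$ with
\[
\lim_{A\to\infty}\liminf_n\int_{B_{A\epsilon_n}(x_n)}m_1^n=1 .
\]
The potential energy is bounded, so we may assume $x_n\to x$. By Jensen's inequality, $\int_{B_{A\epsilon_n}(x_n)}(m_1^n)^{q/2}\to\infty$ for large $A$. Since $I$ is bounded, $m_2^\infty(x)=0$. Then $e\ge V_1(x)+\E^2(m_2^\infty)\ge\bar e$, a contradiction. So $T(m_1^n)$ is bounded and a ground state exists.
\end{proof}

\section{Ground States with $\beta=\beta_c$}\label{S5}
In this section $\alpha_1,\alpha_2<a^*$ and $\F=\F_{\beta_c}$. For $N=\gamma=2$, the use of a Liouville property in part (a) below appears in \cite{PZZZ}.

\begin{lemma}\label{opt}
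Assume \eqref{C}.
\begin{itemize}
\item[(a)] Every optimal pair has unit masses.
\item[(b)] Every ball supports unit mass pairs with arbitrarily small $\F$.
\item[(c)] No ground state is an optimal pair.
\end{itemize}
\end{lemma}
\begin{proof}
If $\alpha_1=\alpha_2$, then \eqref{chain} shows that optimal pairs have unit masses and equal components, and (b) follows from \eqref{Q}.

Otherwise Lemma \ref{PS} applies, and the rearrangement $(v_1^p,v_2^p)$ of an optimal pair is optimal. By \eqref{pos} it solves \eqref{EL} with $V_i=0$ and $\lambda_i\le0$, and $\lambda_i=0$ if $\|v_i\|_p<1$. The $v_i$ are positive and bounded. If $\lambda_i=0$, integrating the equation gives $-v_i'\ge cr^{-(N-1)/(p-1)}$ for $r\ge1$. Since $N\le p^2$, this is incompatible with $v_i\in L^p$. This proves (a).

By monotonicity $v_i^p=o(|x|^{-N})$ at infinity, so $\int_{|x|>R}v_i^{pq}=o(R^{-p})$. Test \eqref{EL} with $\eta^pv_i$, where $\eta=0$ on $B_R$ and $\eta=1$ outside $B_{2R}$. As $\lambda_i\le0$, we get $\int_{|x|>2R}|\nabla v_i|^p=o(R^{-p})$. Cut off $v_i$ between the radii $2R$ and $4R$, and restore the lost mass $o(1)$ by adding a multiple of a fixed density dilated to $B_R$. The resulting pair is supported in $\overline{B_{4R}}$ and has $\F=o(R^{-p})$. Dilating it into the given ball proves (b).

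Suppose a ground state is optimal. Then $m_1\in W^{1,p}_{\rm loc}$ and $\{m_1>0\}$ has infinite measure. If $\alpha_1=\alpha_2$, this follows from Proposition \ref{reg}, as $f_1=-a^*m_1^{q-1}$. Otherwise it follows from $0<m_1^*\in L^\infty$ and Lemma \ref{basic}(i). Now $m_1$ minimizes both $\F(\cdot,m_2)$ and $\E_{\beta_c}(\cdot,m_2)$. By Remark \ref{var}, $V_1$ is constant a.e.\ on $\{m_1>0\}$, contradicting (H).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i) and (ii)]
Let $\underline V=\min(V_1+V_2)$, and let $\mu h(\mu)$ be the infimum \eqref{min} for the potentials $\mu V_i$. Then $0\le h\le\underline V$ by Lemma \ref{opt}(b). If $\underline V=0$, a ground state would be optimal, which Lemma \ref{opt}(c) excludes. This proves (i).

Let $\underline V>0$. The function $h(\mu)=\inf(\F/\mu+\sum_i\int V_im_i)$ is nonincreasing. It tends to $0$ as $\mu\to\infty$, as we see by supporting each $m_i$ near a zero of $V_i$. Put $\mu_c=\inf\{\mu:h(\mu)<\underline V\}$.

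If $T$ is unbounded along a minimizing sequence, Lemmas \ref{cc} and \ref{opt}(a) show that the whole mass of both populations concentrates at one point. Then $h(\mu)\ge\underline V$. So a ground state exists for $\mu>\mu_c$. A ground state for some $\mu<\mu_c$ would have $\F>0$ by Lemma \ref{opt}(c). It would give $h(\mu')<\underline V$ for all $\mu'>\mu$, contrary to the definition of $\mu_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(iii)]
Here $q<2$, and $\beta_c\to0$ as $\alpha_1\nearrow a^*$. Also $a^*-\alpha_1\le C\beta_c^2$, because $\beta_c\ge\beta_*$. Test \eqref{min} with $Q_{1,L}$, $L=(\log\beta_c)^2$, and a minimizer of $\E^2$. For small $\beta_c$,
\begin{equation}\label{up}
e\le e^2+CL^p\big(\exp(-cL)+\beta_c^2\big)-c\beta_cL^{(p-N)/2}\le e^2-\beta_c^{3/2}.
\end{equation}
Let $\beta_n\nearrow\beta_c$. By Theorem \ref{T1} and Lemma \ref{PS} there are radial nonincreasing ground states $(v_{1,n}^p,v_{2,n}^p)$ for $\beta_n$. They form a minimizing sequence for $\beta_c$. We suppose that $T\to\infty$ along it and contradict \eqref{up}.

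\emph{Step 1: little of the second population concentrates.} By Helly's theorem and tightness, a subsequence of $v_{2,n}$ converges to some $v$ pointwise off the origin, and in $L^p$ outside each $B_\rho$. Put $\theta=1-\|v\|_p^p$. The multiplier of $v_{2,n}$ in \eqref{EL} is at most a constant $\Lambda>0$, by Theorem \ref{T3}(i) with a fixed test density.

Let $y_n=(v_{2,n}-v_{2,n}(\rho))_+$, $t_n=\|v_{2,n}\|_{L^p(B_\rho)}$ and $\sigma=1-p^2/N>0$. Test \eqref{EL} with $(y_n+\epsilon)^\sigma-\epsilon^\sigma$ and let $\epsilon\to0$. Sobolev's inequality bounds the gradient term below by $c\|y_n\|_p^{p-1+\sigma}$. Since $pq-1+\sigma=p$, H\"older's inequality gives
\[
\|y_n\|_p^{p-1}\le C_1\big(\alpha_2t_n^{pq-1}+\beta_ct_n^{pq/2-1}+\Lambda\rho^p\big),\qquad C_1=C_1(N,p,\kappa).
\]
Let $n\to\infty$ and then $\rho\to0$. Since $\rho^Nv(\rho)^p\to0$, both $t_n^p$ and $\|y_n\|_p^p$ tend to $\theta$. So $\theta\le C_1(\alpha_2\theta^q+\beta_c\theta^{q/2})$. If $C_1\alpha_2\le\frac12$, it follows that
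\[
\theta\le(2C_1\beta_c)^2<1 .
\]
By radial monotonicity, the limit in Lemma \ref{cc} has second mass at most $\theta$. Its first mass is therefore $1$, and $v_{1,n}^p\rightharpoonup\delta_0$.

\emph{Step 2: $v\in L^{pq}$.} The functions $g_2(v_{1,n},v_{2,n})$ are bounded in $L^{p/(pq-1)}$, and this exponent exceeds $1$. So they converge to $\alpha_2v^{pq-1}$ in $L^1_{\rm loc}$. Integrate \eqref{EL} over $B_r$ and pass to the limit:
\[
r^{N-1}|v'(r)|^{p-1}\le\int_{B_r}Wv^{p-1},\qquad W=C(1+v^{p(q-1)})=o(|x|^{-p})\ \text{ as }x\to0 .
\]
Let $a=N/(2pq)$. Since $N>p^2$, two integrations give $r_0>0$ with the following property. For any $A,B\ge0$, the bound $v\le Ar^{-N/p}+Br^{-a}$ on $(0,r_0)$ implies
\[
v\le v(r_0)+\tfrac12(Ar^{-N/p}+Br^{-a})\quad\text{on }(0,r_0).
\]
Iterating from $v\le Cr^{-N/p}$ gives $v\le Cr^{-a}$ near $0$. Hence $v\in L^{pq}$.

\emph{Step 3: a lower bound for $e$.} By convexity in the second variable, on $B_\rho$ we have
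\[
G(v_{1,n},v_{2,n})\le G(v_{1,n},y_n)+p\,v_{2,n}(\rho)\,g_2(v_{1,n},v_{2,n}).
\]
Outside $B_\rho$ the interaction integral tends to $0$. By \eqref{Tv} and \eqref{pos},
\[
\kappa\int(|\nabla v_{1,n}|^p+|\nabla y_n|^p)\ge\int G(v_{1,n},y_n).
\]
Therefore
\[
e\ge\int_{|x|>\rho}\Big(\kappa|\nabla v|^p+V_2v^p-\frac{\alpha_2}qv^{pq}\Big)-p\alpha_2\int_{B_\rho}v^{pq}.
\]
Letting $\rho\to0$ gives $e\ge\E^2(v^p)\ge(1-\theta)e^2\ge e^2-C\beta_c^2$. For small $\beta_c$ this contradicts \eqref{up}. So $T$ is bounded along a subsequence, and a ground state exists.
\end{proof}

\section{Conclusions}
Off the surface $\Sigma$, the existence of ground states is now decided for all $\gamma>1$ and $N\ge1$, with no growth condition on the potentials. Two questions remain open.

First, our description on $\Sigma$ is incomplete. We do not treat $\mu=\mu_c$, and when \eqref{C} fails we have only the examples of Theorem \ref{T4}(iii).

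Second, for $p<N$, $\beta>0$ and $\gamma\ne2$, we do not know whether every ground state is classical. By Proposition \ref{reg}, it would suffice to show $f_i\in L^s_{\rm loc}$ for some $s>N/p$.

\end{document}
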